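\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
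\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dlog}{dlog}

\title{Semi-homogeneous vector bundles on abelian varieties:\\
a short route to moduli spaces and their skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross, Kaur, Ulirsch, and Werner have shown that the moduli space of
semi-homogeneous vector bundles on a totally degenerate abelian variety has a
tropical moduli space as its essential skeleton. We give a short proof. The
rigidity lemma shows that these bundles fill out a connected component of the
moduli space of semistable sheaves. The kernel and the image of one
homomorphism of lattices then present this component as a quotient of an
analytic torus, and the skeleton can be read off on the torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
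\tableofcontents

\section*{Introduction}

The subject of this note is the theorem of Gross, Kaur, Ulirsch, and Werner
\cite{GKUW} that identifies the essential skeleton of a moduli space of
semi-homogeneous vector bundles with a moduli space of tropical vector bundles.
We give a short proof of this theorem and of the algebraic description of the
moduli space on which it rests. We follow the definitions of \cite{GKUW}, but
assume none of its results.

The base field $K$ is algebraically closed of characteristic zero, and $A$ is
an abelian variety of dimension $g$ over $K$. Beginning with
Section~\ref{sec:AH}, the field $K$ is complete for a non-trivial
non-Archimedean absolute value, of any residue characteristic.

\subsection*{Moduli of semi-homogeneous bundles}
Denote translation by $a\in A(K)$ by $t_a$. A vector bundle $E$ is
\emph{semi-homogeneous} if every $t_a^*E$ is a twist of $E$ by a line bundle.
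Its \emph{slope} is $[\det E]/\rk E\in\NS(A)_\Q$. Fix $H\in\NS(A)_\Q$ and let
$\calS_H$ be the set of isomorphism classes of simple semi-homogeneous bundles
of slope $H$. By work of Mukai \cite{Mukai}, this set is a single orbit of
$A^\vee=\Pic^0(A)$. So its members have a common rank $n(H)$ and a common
stabilizer $\Sigma(H)\subseteq A^\vee$, which is finite, as one sees by taking
determinants. Let $\pi\colon A_H\to A$ be the isogeny dual to
$A^\vee\to A^\vee/\Sigma(H)$.

For $k\geq1$ let $S_{H,k}(A)$ be the locus of semi-homogeneous bundles of slope
$H$ and rank $k\cdot n(H)$ in the moduli space of Gieseker semistable sheaves,
and let $M_{H,k}(A)$ be its normalization.

\begin{maintheorem}[see Theorem~\ref{thm:moduli}]\label{thmA}
The locus $S_{H,k}(A)$ is a connected component of the moduli space, and there
are canonical isomorphisms
\[
M_{H,1}(A)\cong\Pic^{\pi^*H}(A_H)
\qquad\text{and}\qquad
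\Sym^kM_{H,1}(A)\cong M_{H,k}(A)\ .
\]
\end{maintheorem}

This is \cite[Theorem A]{GKUW}; the case $k=1$ goes back to
\cite[Proposition 3.1]{Gulbrandsen}. The main point is that $S_{H,k}(A)$ is
open. In \cite{GKUW} this is shown with a Fourier--Mukai transform in families,
followed by an argument on constructibility and generization. We instead let
$A$ act on the moduli space in such a way that the fixed points are
semi-homogeneous bundles of slope $H$. An abelian variety that fixes one point
of a connected variety fixes all of them, and openness follows. The action
comes from the subgroup of $A\times A^\vee$ that Mukai attaches to a slope.
Such subgroups are also central to \cite{deJongOlsson,Lane}.

\subsection*{Skeletons and tropicalization}
Suppose now that $A^{\an}=T^{\an}/\Lambda$ for a torus $T$ and a lattice
$\Lambda$, and let $A^{\trop}$ be the associated real torus. The class $H$
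determines a sublattice $\Gamma\subseteq\Lambda$ of finite index, called
$\Lambda_H^c$ in \cite{GKUW}, and a moduli space $M^\Gamma_{H,k}(A^{\trop})$ of
tropical vector bundles. We recall both in Section~\ref{sec:AH}. Let $\tau$ be
the retraction of $M_{H,k}(A)^{\an}$ induced by Berkovich's canonical
retraction of $(M_{H,1}(A)^k)^{\an}$.

\begin{maintheorem}[see Theorem~\ref{thm:skeleton}]\label{thmB}
The map $\tau$ is a strong deformation retraction onto the essential skeleton
$\Sk(M_{H,k}(A))$, and there is a unique isomorphism $J$ such that
\[
\begin{tikzcd}
& M_{H,k}(A)^{\an}\arrow[ld,"\trop"']\arrow[rd,"\tau"]&\\
M^\Gamma_{H,k}(A^{\trop})\arrow[rr,"J","\sim"']&&\Sk\big(M_{H,k}(A)\big)
\end{tikzcd}
\]
is commutative.
\end{maintheorem}

This is \cite[Theorem B]{GKUW}, which extends the case of Tate curves in
\cite{GUZ}. From \cite[Section 4]{GKUW} we take the idea of pushing forward
line bundles from a maximal sublattice on which $H$ is symmetric. That paper
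goes on to uniformize $A_H$, using two further lattices, two counting arguments
and an extension of the period pairing. It then treats line bundles, simple
bundles and general bundles in turn. We avoid these steps. The whole
computation concerns the map $(m,\lambda)\mapsto m+H(\lambda)$ on
$M\oplus\Lambda$, where $M$ is the character lattice of $T$. Its kernel
accounts for $\Gamma$ and its image is the period lattice of the tropical
moduli space. Theorem~\ref{thmB} follows for all $k$ at once.

To recognize the essential skeleton, \cite{GKUW} invokes
\cite[Proposition 4.3.2]{HalleNicaise} and
\cite[Proposition 6.1.11]{BrownMazzon}, which are stated over discretely valued
fields of residue characteristic zero. We replace both by an elementary lemma
on polynomials that holds over $K$ itself. For this we need a definition of the
essential skeleton over $K$. We use Temkin's seminorm \cite{Temkin} and regard
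$M_{H,k}(A)$ as a Calabi--Yau \emph{orbifold}. This gives the same skeleton and
retraction as in \cite{GKUW}. It agrees with the definition on the underlying
variety in residue characteristic zero, the setting of the two results just
cited; see Remark~\ref{rem:coarse}. Related descriptions of skeletons of finite
quotients can be found in \cite{Shen,GotoOdaka}.

\section{Semi-homogeneous bundles and rigidity}\label{sec:moduli}

In this section $K$ carries no absolute value. We fix a polarization of $A$,
and stability is meant in the sense of Gieseker. For a line bundle $L$ on an
abelian variety we put $\phi_L(a)=t_a^*L\otimes L^{-1}$. This is a homomorphism
to the dual variety. It determines, and depends only on, the class of $L$ in
the torsion-free N\'eron--Severi group \cite[\S8]{Mumford}.

\subsection{Push-forwards of line bundles}
We use the following part of Mukai's classification.

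\begin{theorem}[{\cite[5.8, 6.2, 6.16--6.18, 6.23]{Mukai}}]\label{thm:Mukai}
The set $\calS_H$ is non-empty and $\Pic^0(A)$ acts transitively on it. Its
members are stable, and each is the push-forward of a line bundle along an
isogeny. Every semi-homogeneous bundle of slope $H$ has a filtration with
quotients in $\calS_H$.
\end{theorem}

Choose an integer $e\geq1$ and a line bundle $D$ on $A$ with $[D]=eH$. The
group $A(K)$ acts on isomorphism classes of coherent sheaves by
\[
a*F=t_{ea}^*F\otimes\phi_D(a)^{-1}\ .
\]

\begin{lemma}\label{lem:fixed}
A non-zero torsion-free sheaf $F$ that is fixed by this action is a
semi-homogeneous vector bundle of slope $H$.
\end{lemma}

\begin{proof}
Since $A(K)$ is divisible, every translate of $F$ is a twist of $F$. In
particular the non-empty locus where $F$ is locally free is invariant under
translations, so it is all of $A$. Taking determinants gives
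$\phi_{\det F}(a)^e=\phi_D(a)^{\rk F}$, that is, $[\det F]=\rk F\cdot H$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $f\colon B\to A$ be an isogeny with kernel $G$ and let $L$ be a line bundle
on $B$.
\begin{enumerate}[(i)]
\item The bundle $f_*L$ has slope $H$ if and only if $[L]=f^*H$. In this case
it is fixed by $A(K)$.
\item If $L'$ is algebraically equivalent to $L$, then
$\Ext^i(f_*L,f_*L')\cong H^i(B,\mathcal O_B)^{\oplus c}$, where $c$ is the
number of $x\in G$ with $t_x^*L\cong L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $f$ is a $G$-torsor, we have
\begin{equation}\label{eq:pullpush}
f^*f_*L\cong\bigoplus_{x\in G}t_x^*L\ .
\end{equation}
This gives the first claim in (i). If $[L]=f^*H$ and $a=f(y)$, then
$\phi_L(y)^e=\phi_{f^*D}(y)=f^*\phi_D(a)$, and hence
\[
t_{ea}^*f_*L\cong f_*t_{ey}^*L\cong f_*\big(L\otimes f^*\phi_D(a)\big)
\cong f_*L\otimes\phi_D(a)\ .
\]
By adjunction and \eqref{eq:pullpush}, the group in (ii) is
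$\bigoplus_xH^i(B,t_x^*L^{-1}\otimes L')$. Non-trivial elements of $\Pic^0(B)$
have no cohomology \cite[\S8]{Mumford}, so (ii) follows.
\end{proof}

For $i=0$, part (ii) contains Oda's criterion for simplicity
\cite[Theorem 1.2]{Oda}.

\begin{definition}
An isogeny $f\colon B\to A$ is \emph{admissible} if $f^*H\in\NS(B)$ and $\ker f$
acts freely, by translations, on the variety $\Pic^{f^*H}(B)$ of line bundles
of class $f^*H$.
\end{definition}

By the two lemmas, $f$ is admissible if and only if $f_*L\in\calS_H$ for some
line bundle $L$, and then this holds for every $L$ of class $f^*H$. So
admissible isogenies exist by Theorem~\ref{thm:Mukai}.

\subsection{The moduli space}
Let $\calM$ be the moduli space of semistable sheaves with the Hilbert
polynomial of $E^{\oplus k}$, for $E\in\calS_H$. It is projective and
universally corepresents the moduli functor. Its $K$-points correspond to
polystable sheaves, and its tangent space at a stable sheaf $F$ is
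$\Ext^1(F,F)$ \cite[Theorem 4.3.4, Corollary 4.5.2]{HL}. By
Theorem~\ref{thm:Mukai}, the points of $S_{H,k}(A)$ are the sums
$E_1\oplus\dots\oplus E_k$ with $E_i\in\calS_H$.

\begin{theorem}\label{thm:moduli}
The locus $S_{H,k}(A)$ is a connected component of $\calM$. Moreover:
\begin{enumerate}[(i)]
\item For every admissible isogeny $f\colon B\to A$, push-forward induces an
isomorphism
\[
\Pic^{f^*H}(B)/\ker f\xrightarrow{\ \sim\ }S_{H,1}(A)=M_{H,1}(A)\ .
\]
\item Direct sum defines a bijective morphism $\Sym^kM_{H,1}(A)\to S_{H,k}(A)$,
which is the normalization.
\item There is an isomorphism $\psi\colon M_{H,1}(A)\to\Pic^{\pi^*H}(A_H)$,
characterized by $\pi^*E\cong\psi(E)^{\oplus n(H)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be admissible with kernel $G$, and put $Z=\Pic^{f^*H}(B)$. We have
$f_*L\otimes P\cong f_*(L\otimes f^*P)$ for $P\in\Pic^0(A)$, so every member of
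$\calS_H$ is $f_*L$ for some $L\in Z$. Pushing forward a Poincar\'e bundle
therefore gives a morphism
\[
s\colon Z^k\longrightarrow\calM\ ,\qquad
(L_1,\dots,L_k)\longmapsto f_*L_1\oplus\dots\oplus f_*L_k\ ,
\]
with image $S_{H,k}(A)$. Let $S$ be the connected component containing this
image.

The operation $a*F$ makes sense in families. It preserves Hilbert polynomials,
and hence semistability and stability. So it defines a morphism
$A\times\calM\to\calM$. By Lemma~\ref{lem:push}, this morphism contracts
$A\times\{F\}$ to a point for $F$ in the image of $s$. The rigidity lemma
\cite[\S4]{Mumford} states that a morphism on $A\times C$, with $C$ an
irreducible variety, which contracts one slice $A\times\{c\}$ contracts all
slices. Applying it to one irreducible component of $S$ after another, we find
that $A(K)$ fixes every polystable sheaf $F$ in $S$. It thus permutes the
finitely many isomorphism classes of stable summands of $F$. Being divisible,
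it fixes each of them. By Lemma~\ref{lem:fixed} the summands lie in $\calS_H$,
and comparing ranks shows that there are $k$ of them. Hence $S=S_{H,k}(A)$.

By Lemma~\ref{lem:push}(ii) we have $f_*L\cong f_*L'$ if and only if $L$ and
$L'$ lie in one $G$-orbit. So $s$ descends to a bijective morphism
$\Sym^k(Z/G)\to S$. Its source is a normal projective variety and $K$ has
characteristic zero, so it is the normalization. For $k=1$,
Lemma~\ref{lem:push}(ii) also shows that all tangent spaces of $S$ have
dimension $h^1(B,\mathcal O_B)=g=\dim S$. Then $S$ is smooth. This proves (i)
and (ii).

The kernel of $f^*\colon A^\vee\to B^\vee$ lies in $\Sigma(H)$ by the
projection formula. Dually, $\pi=f\circ h$ for an isogeny $h\colon A_H\to B$.
The morphisms $f_*\colon Z\to M_{H,1}(A)$ and
$h^*\colon Z\to\Pic^{\pi^*H}(A_H)$ are equivariant maps between homogeneous
spaces for $A^\vee$, and both targets have stabilizer $\Sigma(H)$. So there is
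an isomorphism $\psi$ with $\psi(f_*L)=h^*L$. By \eqref{eq:pullpush}, the
bundle $\pi^*f_*L$ is the sum of the line bundles
$h^*t_x^*L=\psi(f_*t_x^*L)=\psi(f_*L)$. This proves (iii).
\end{proof}

\section{Factors of automorphy and tropical bundles}\label{sec:AH}

From here on $K$ is complete with valuation $\nu=-\log|\cdot|$, and
$A^{\an}=T^{\an}/\Lambda$. Let $M$ and $N$ be the character and cocharacter
lattices of $T$, and write $\langle t,m\rangle$ for the value of $m\in M$ at
$t\in T(K)$. The valuation embeds $\Lambda$ as a lattice in $N_\R$, and
$A^{\trop}=N_\R/\Lambda$. Put
\[
V=\Hom(\Lambda,\R)=M_\R\ ,
\]
so that $m(\lambda)=\nu\langle\lambda,m\rangle$ for $m\in M$. Note that
$V=\Hom(\Lambda',\R)$ for every $\Lambda'\subseteq\Lambda$ of finite index. The
isogeny $f\colon B\to A$ with $B^{\an}=T^{\an}/\Lambda'$ is called the
\emph{free cover} associated to $\Lambda'$. Its kernel is $\Lambda/\Lambda'$.

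\subsection{Non-Archimedean Appell--Humbert}\label{sec:nAAH}
We recall the description of line bundles on $B$ from \cite{Gerritzen},
\cite[\S2]{BL} and \cite[\S2.7, \S6.4]{Luetkebohmert}. It is compatible with
extensions of $K$. The group $\NS(B)$ consists of the homomorphisms
$H'\colon\Lambda'\to M$ for which $\langle\lambda,H'(\mu)\rangle$ is symmetric
in $\lambda$ and $\mu$. The line bundles of class $H'$ are the bundles
$L(H',r)$, where $r\colon\Lambda'\to\G_m$ satisfies
\begin{equation}\label{eq:cocycle}
r(\lambda+\mu)=r(\lambda)\,r(\mu)\,\langle\lambda,H'(\mu)\rangle\ .
\end{equation}
These $r$ form a torsor under the torus $\Hom(\Lambda',\G_m)$. The space
$\Pic^{H'}(B)^{\an}$ is the quotient of the analytification of this torsor by
$M$, where $m$ multiplies $r$ by $\langle-,m\rangle$. Translation by
$t\in T(K)$ multiplies $r$ by $\langle t,H'(-)\rangle$. Pull-back to a further
free cover restricts $H'$ and $r$.

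In particular $H$ is a homomorphism $\Lambda\to M_\Q\subseteq V$ with
$H(\lambda)(\mu)=H(\mu)(\lambda)$.

\begin{definition}
On the lattice $\Lambda_H^\Z=H^{-1}(M)$ consider the alternating pairing
\[
b(\lambda,\mu)=\frac{\langle\lambda,H(\mu)\rangle}{\langle\mu,H(\lambda)\rangle}
\in K^\times\ .
\]
Let $\Gamma=\{\gamma\in\Lambda_H^\Z\mid b(-,\gamma)=1\}$ be its radical, and
let $\Pi=M+H(\Lambda)\subseteq V$. A subgroup of $\Lambda_H^\Z$ is
\emph{isotropic} if $b$ is trivial on it.
\end{definition}

Since $eH\in\NS(A)$, we have $b^e=1$ and $e^2\Lambda\subseteq\Gamma$, and $\Pi$
is a lattice between $M$ and $\frac1eM$. A sublattice $\Lambda'$ of finite
index is isotropic exactly when $f^*H\in\NS(B)$. In this case we write
$Y(\Lambda')$ for the torsor of solutions of \eqref{eq:cocycle} with
$H'=H|_{\Lambda'}$, and we define
\[
\val\colon Y(\Lambda')^{\an}\longrightarrow V\ ,\qquad
\val(r)(\lambda)=\nu\big(r(\lambda)\big)-\tfrac12H(\lambda)(\lambda)
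\quad\text{for }\lambda\in\Lambda'\ .
\]
The right-hand side is additive in $\lambda$ by \eqref{eq:cocycle}. The map
$\val$ is compatible with restriction to smaller lattices, and
$\val(\chi r)=\nu\circ\chi+\val(r)$ for $\chi\in\Hom(\Lambda',K^\times)$.

\subsection{The tropical moduli space}
By the tropical Appell--Humbert theorem
(\cite{MZ}, \cite[Theorem C, Proposition 7.5]{GS}), the tropical line bundles
on $N_\R/\Lambda'$ are the bundles $L(H',l)$, where $H'\colon\Lambda'\to M$ is
symmetric as a real form and $l\in V$. The isomorphism class determines $H'$
and the class of $l$ modulo $M$, and is determined by them. Translation by
$x\in N_\R$ replaces $l$ by $l-H'(x)$. Pull-back to a further cover restricts
$H'$ and keeps $l$. The \emph{tropicalization} of $L(H,r)$ is $L(H,\val r)$.

A tropical vector bundle on $A^{\trop}$ is given by a finite covering space
together with a tropical line bundle on it, which one thinks of as pushed
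forward. An indecomposable bundle of slope $H$ is therefore given by a lattice
$\Lambda'\subseteq\Lambda_H^\Z$ of finite index and a line bundle $L(H,l)$ on
$N_\R/\Lambda'$, up to deck transformations. We denote it by $E(\Lambda',l)$.

\begin{definition}[{\cite[Section 3]{GKUW}}]
The bundle $E(\Lambda',l)$ is \emph{$\Gamma$-compatible} if
$\Gamma\subseteq\Lambda'$. Two such bundles are \emph{equivalent} if their line
bundles, pulled back to some common finite connected cover, define isomorphic
vector bundles on $A^{\trop}$. The set of equivalence classes is
$M^\Gamma_{H,1}(A^{\trop})$, and
$M^\Gamma_{H,k}(A^{\trop})=\Sym^kM^\Gamma_{H,1}(A^{\trop})$.
\end{definition}

On any common cover, isomorphisms of line bundles change $l$ by $M$ and deck
transformations change it by $H(\Lambda)$. So $E(\Lambda_1,l_1)$ and
$E(\Lambda_2,l_2)$ are equivalent if and only if $l_1-l_2\in\Pi$. Every
$l\in V$ occurs for $\Lambda'=\Gamma$. Hence
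\begin{equation}\label{eq:tropmoduli}
M^\Gamma_{H,k}(A^{\trop})=V^k/W\ ,\qquad\text{where } W=\Pi^k\rtimes S_k\ .
\end{equation}
The integral affine structure is the one given by $V=\Hom(\Gamma,\R)$. In other
words, the integral linear functions on $V$ are the evaluations at elements of
$\Gamma$.

\section{Uniformization and tropicalization}\label{sec:unif}

We now combine Theorem~\ref{thm:moduli}(i) with Section~\ref{sec:nAAH}.

\subsection{Uniformization of the moduli space}
Let $\Lambda'$ be an isotropic sublattice of finite index, with free cover
$f\colon B\to A$. The lattice $M$ and the deck transformations together act on
$Y(\Lambda')$ through the homomorphism
\[
\rho\colon M\oplus\Lambda\longrightarrow\Hom(\Lambda',K^\times)\ ,\qquad
\rho(m,\lambda)=\langle-,m\rangle\cdot\langle\lambda,H(-)\rangle\ .
\]
By the symmetry of $H$ we have $\nu\circ\rho(m,\lambda)=m+H(\lambda)$. Thus
$\nu\circ\rho$ has image $\Pi$, and
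\begin{equation}\label{eq:key}
\ker(\nu\circ\rho)=\big\{(-H(\lambda),\lambda)\ \big|\ \lambda\in\Lambda_H^\Z\big\}\ ,
\qquad
\rho\big(-H(\lambda),\lambda\big)=b(\lambda,-)\ .
\end{equation}

\begin{proposition}\label{prop:unif}
\leavevmode
\begin{enumerate}[(i)]
\item The free cover $f$ is admissible if and only if $\Lambda'$ is a maximal
isotropic subgroup. Such subgroups exist, and they all contain $\Gamma$.
\item Put $Y=Y(\Gamma)$. The characters $\rho(m,\lambda)|_\Gamma$ form a lattice
in $\Hom(\Gamma,K^\times)$, which $\nu$ identifies with $\Pi$. For $\Lambda'$
maximal isotropic there is an isomorphism
\[
Y^{\an}/\Pi\xrightarrow{\ \sim\ }M_{H,1}(A)^{\an}
\]
that sends $r|_\Gamma$ to $f_*L(H,r)$ for all $r\in Y(\Lambda')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Translation by $\lambda\in\Lambda$ fixes a line bundle of class $f^*H$ if and
only if $\rho(m,\lambda)=1$ for some $m\in M$. By \eqref{eq:key} this means
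that $\lambda$ lies in
\[
(\Lambda')^\perp=\{\lambda\in\Lambda_H^\Z\mid b(\lambda,\Lambda')=1\}\ .
\]
So $f$ is admissible if and only if $(\Lambda')^\perp=\Lambda'$. As $b$ is
alternating, this says that $\Lambda'$ is maximal isotropic, and it implies
$\Gamma\subseteq\Lambda'$. Any maximal isotropic subgroup containing $\Gamma$
is an example. This proves (i).

For such a $\Lambda'$, Theorem~\ref{thm:moduli}(i) gives
\[
M_{H,1}(A)^{\an}=\Pic^{f^*H}(B)^{\an}/\Lambda
=Y(\Lambda')^{\an}/\rho(M\oplus\Lambda)\ .
\]
We form this quotient in two steps. By \eqref{eq:key}, the kernel of $\nu$ on
$\rho(M\oplus\Lambda)$ is the finite group
$C=\{b(\lambda,-)\mid\lambda\in\Lambda_H^\Z\}$. The characters of the torus
$\Hom(\Lambda',\G_m)$ are the elements of $\Lambda'$. Those that are trivial on
$C$ are, by definition, the elements of $\Gamma$. Hence
$\Hom(\Lambda',\G_m)/C=\Hom(\Gamma,\G_m)$, and restriction identifies
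$Y(\Lambda')/C$ with $Y$. The remaining group $\rho(M\oplus\Lambda)/C$ is
mapped isomorphically onto $\Pi$ by $\nu$.
\end{proof}

By Theorem~\ref{thm:moduli}(ii) we obtain a surjection
\[
u\colon(Y^k)^{\an}\longrightarrow M_{H,k}(A)^{\an}\ .
\]
It identifies the topological space $M_{H,k}(A)^{\an}$ with $(Y^k)^{\an}/W$,
since the analytification of a quotient by a finite group is the topological
quotient.

\subsection{The tropicalization map}
Every $E\in\calS_H$ is of the form $f_*L(H,r)$ for an admissible free cover
$f$, by Proposition~\ref{prop:unif}.

\begin{definition}[{\cite[Section 5]{GKUW}}]
The \emph{tropicalization} of $E=f_*L(H,r)\in\calS_H$ is the class of
$E(\Lambda',\val r)$ in $M^\Gamma_{H,1}(A^{\trop})$. A point of
$M_{H,k}(A)^{\an}$ is represented by a polystable bundle
$E_1\oplus\dots\oplus E_k$ over a complete algebraically closed extension $K'$
of $K$. Its tropicalization is the unordered tuple of the tropicalizations of
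the $E_i$.
\end{definition}

This does not depend on $\Lambda'$ or $r$. Indeed, by \eqref{eq:pullpush} the
pull-back of $E$ to $T^{\an}/\Gamma$ is a sum of translates of $L(H,r|_\Gamma)$
by elements of $\Lambda$. So by the Krull--Schmidt theorem $E$ determines
$r|_\Gamma$ up to $\Pi$, and hence $\val r$ modulo $\Pi$.

A point $y\in(Y^k)^{\an}$ is represented by a tuple $(r_i|_\Gamma)_i$ with
$r_i\in Y(\Lambda')(K')$, and $u(y)$ is then represented by
$\bigoplus_if_*L(H,r_i)$. In terms of \eqref{eq:tropmoduli}, the definition
therefore reads
\begin{equation}\label{eq:tropval}
\trop\big(u(y)\big)=\val(y)\bmod W\qquad\text{for all }y\in(Y^k)^{\an}\ .
\end{equation}
This also shows that $\trop$ is independent of the choice of $K'$.

\section{The essential skeleton}\label{sec:skeleton}

In this section $X$ denotes $M_{H,1}(A)$, so that $M_{H,k}(A)=X^k/S_k$, and
$d=gk$.

\subsection{The case of a torus}
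Let $z_1,\dots,z_d$ be the coordinates on $\G_m^d$. The valuation map
$\nu\colon(\G_m^d)^{\an}\to\R^d$ has a continuous section $\sigma$, given by
the monomial norms
\[
\Big|\sum a_mz^m\Big|_{\sigma(v)}=\max_m|a_m|\exp(-m\cdot v)\ .
\]
Berkovich constructs a strong deformation retraction from the identity to
$\sigma\circ\nu$ by multiplying with the maximal points of the subgroups
$\{|z_j-1|\leq t\text{ for all }j\}$, for $0\leq t\leq1$
\cite[\S6.3]{Berkovich}. It commutes with translations by $K$-points and with
permutations of the coordinates. The \emph{canonical retraction} of a totally
degenerate abelian variety, or of a torsor under one, is by definition the
retraction induced on the quotient by the period lattice
\cite[\S6.5]{Berkovich}. The integral affine structure on its image is given by
the valuations of the characters of the torus.

Let $\omega$ be a $d$-form on a smooth analytic space of dimension $d$, and let
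$x$ be a point with completed residue field $\calH(x)$. Temkin's
\emph{K\"ahler seminorm} $\|\omega\|_x$ is computed in
$\bigwedge^d\widehat\Omega_{\calH(x)/K}$. It is the largest non-Archimedean
$\calH(x)$-seminorm on this space with
\begin{equation}\label{eq:Kahler}
\|dF_1\wedge\dots\wedge dF_d\|_x\leq|F_1\cdots F_d|_x
\qquad\text{for all }F_i\in\calH(x)
\end{equation}
\cite{Temkin}. The essential skeleton of a smooth projective variety with
trivial canonical bundle is the locus where the seminorm of a volume form is
maximal. Over discretely valued fields of residue characteristic zero, Temkin
shows that this recovers the construction of \cite{KS,MN}.

\begin{definition}\label{def:essential}
The \emph{essential skeleton} $\Sk(M_{H,k}(A))$ of the Calabi--Yau orbifold
$X^k/S_k$ is the set of points at which the volume form, measured on the
orbifold chart $X^k$, has maximal seminorm.
\end{definition}

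The following lemma is known to experts; compare
\cite[Proposition 4.3.2]{HalleNicaise}. We give a proof that works in every
residue characteristic.

\begin{lemma}\label{lem:torus}
Let $\omega=\dlog z_1\wedge\dots\wedge\dlog z_d$. Then $\|\omega\|_x\leq1$ for
all $x\in(\G_m^d)^{\an}$, with equality if and only if $x\in\sigma(\R^d)$.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{eq:Kahler}. Put $x'=\sigma(\nu(x))$ and
$\theta_j=z_j\,\partial/\partial z_j$. Note that $|F|_x\leq|F|_{x'}$ for all
Laurent polynomials $F$.

Suppose that $x=x'$. Then $|\theta_jF|_x\leq|F|_x$ for Laurent polynomials, so
$\theta_j$ extends to $\calH(x)$ with the same bound. The seminorm defined by
$dF_1\wedge\dots\wedge dF_d\mapsto|\det(\theta_jF_i)|_x$ satisfies
\eqref{eq:Kahler} and takes the value $1$ on $\omega$. Hence $\|\omega\|_x=1$.

Suppose that $x\neq x'$. Choose a polynomial $F=\sum a_mz^m$ of least degree
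with $|F|_x<|F|_{x'}$. It is not constant. After deleting the smaller terms we
may assume that all of its terms have absolute value $|F|_{x'}$.

We claim that some exponent $m_j$ occurring in $F$ has $|m_j|=1$ in $K$. If
not, the residue characteristic is a prime $p$ that divides all exponents. The
polynomial $Q=\sum a_m^{1/p}z^{m/p}$ then satisfies
$|Q^p-F|_{x'}<|F|_{x'}=|Q|_{x'}^p$. Hence $|Q|_x<|Q|_{x'}$, contradicting the
minimality of the degree.

For this $j$ we have $|\theta_jF|_{x'}=|F|_{x'}$. Since
$\partial F/\partial z_j$ has smaller degree than $F$, we also have
$|\theta_jF|_x=|\theta_jF|_{x'}$. Now $\theta_jF\cdot\omega$ is obtained from
$\omega$ by replacing the factor $\dlog z_j$ with $dF$. So \eqref{eq:Kahler}
gives $|F|_{x'}\cdot\|\omega\|_x\leq|F|_x$, and therefore $\|\omega\|_x<1$.
\end{proof}

\subsection{The skeleton of the moduli space}
Recall that $\tau$ is the map on $M_{H,k}(A)^{\an}$ induced by the canonical
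retraction of $(X^k)^{\an}$.

\begin{theorem}\label{thm:skeleton}
The map $\tau$ is a strong deformation retraction onto $\Sk(M_{H,k}(A))$, and
there is a unique map
\[
J\colon M^\Gamma_{H,k}(A^{\trop})\longrightarrow\Sk\big(M_{H,k}(A)\big)
\]
with $J\circ\trop=\tau$. It is a homeomorphism. For $k=1$ it is an isomorphism
of integral affine manifolds, and in general it is the $k$-th symmetric power
of this isomorphism.
\end{theorem}

\begin{proof}
Choose a point $y_0\in Y(K)$ and a basis of $\Gamma$, and move the origin of
$V$ to $\val(y_0)$. This identifies $\val\colon(Y^k)^{\an}\to V^k$ with
$\nu\colon(\G_m^d)^{\an}\to\R^d$. The group $W$ acts by translations and by
permutations of the coordinates. By Proposition~\ref{prop:unif}, the
uniformization of $X^k$ is $(\G_m^d)^{\an}/\Pi^k$.

The section $\sigma$ and Berkovich's homotopy are $W$-equivariant. So they
descend to a continuous map $J\colon V^k/W\to M_{H,k}(A)^{\an}$ and to a strong
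deformation retraction onto its image, whose end map is $\tau$. By
\eqref{eq:tropval}, the map $\trop$ is induced by $\nu$. Therefore
$\trop\circ J=\mathrm{id}$ and $J\circ\trop=\tau$. In particular $J$ is a
homeomorphism onto its image, and it is unique because $\trop$ is surjective.

The form $\omega$ is invariant under $\Pi^k$ and descends to a volume form on
$X^k$. The map $(\G_m^d)^{\an}\to(X^k)^{\an}$ is a local isomorphism, so it
preserves K\"ahler seminorms. By Lemma~\ref{lem:torus}, the image of $J$ is
$\Sk(M_{H,k}(A))$.

For $k=1$ the integral affine functions on the skeleton are locally, up to
constants, the valuations of the characters $\gamma\in\Gamma$ of
$\Hom(\Gamma,\G_m)$. They pull back under $J$ to the evaluations at $\gamma$,
which define the integral affine structure of $V/\Pi$. For general $k$, the map
$\trop$ identifies the skeleton with $V^k/W=\Sym^k(V/\Pi)$, which gives the
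last assertion.
\end{proof}

\begin{remark}\label{rem:coarse}
The form $\omega^{\otimes2}$ descends to $U/S_k$, where $U\subseteq X^k$ is the
dense open set on which $S_k$ acts freely. So one may also measure it on the
variety underlying the orbifold. If the residue characteristic is zero or
larger than $k$, the result is the same. Indeed, the extensions of completed
residue fields along $U^{\an}\to(U/S_k)^{\an}$ are Galois with group contained
in $S_k$, hence tame, and tame extensions preserve the K\"ahler seminorm
\cite[Proposition 5.6]{Huebner}. Moreover, monomial points lie in $U^{\an}$.

In general the orbifold structure cannot be ignored. For $g=1$ and $k\geq2$ the
variety $\Sym^kX$ is a projective bundle over an elliptic curve and has no
regular pluricanonical forms. Allowing poles along the discriminant does not
repair this in residue characteristic $2$. For $k=2$, in terms of
$s_1=z_1+z_2$ and $s_2=z_1z_2$, we have
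\[
\omega^{\otimes2}=\frac{s_1^2}{s_1^2-4s_2}\,
(\dlog s_1\wedge\dlog s_2)^{\otimes2}\ .
\]
Measured on $\Sym^2X$, this form has seminorm $1$ at all monomial points with
$|2|\leq|s_1|\leq1=|s_2|$, although these points have the same tropicalization.
When the residue characteristic $p$ satisfies $0<p\leq k$, we therefore use
Definition~\ref{def:essential} and make no claim about the seminorm on the
underlying variety.
\end{remark}

\begin{remark}
For $H=0$ we have $\Gamma=\Lambda$ and $Y=\Hom(\Lambda,\G_m)$. Then $\Sym^kY$
parametrizes the semisimple representations of $\Lambda$ of rank $k$, and $u$
sends a representation to its homogeneous bundle. In this case
\eqref{eq:tropval} is the compatibility with tropicalization in
\cite[Theorem C]{GKUW}. The part of that theorem concerning non-diagonal
tropical representations is independent of Theorems~\ref{thmA} and~\ref{thmB},
and we do not revisit it.
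\end{remark}

\end{document}
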